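\documentclass[12pt,reqno]{amsproc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=1.1in]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\newtheorem{ut}{Theorem}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{ucl}{Claim}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\begin{document}

\title{Exponential iteration and topological rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for real $a>-1$ the escaping set of $\exp(z)+a$ is topologically rigid: its homeomorphism type determines $a$, and each of its self-homeomorphisms is a Euclidean isometry. We also answer a question of Devaney by showing that the indecomposable continua he associated with these maps are all homeomorphic.
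\end{abstract}

\maketitle

\section{Introduction}

Let $f_a(z)=e^z+a$, and let
$$I(f_a)=\{z\in\C:f_a^n(z)\to\infty\}$$
be its escaping set; see \cite{survey} for a survey. How much does the topological space $I(f_a)$ remember about $f_a$?

Earlier results suggest that it remembers little. Lipham \cite{lip} showed that its Borel class is the same for every $a\in\C$. Rempe \cite{rem06} showed that all attracting and parabolic parameters have homeomorphic escaping sets, and the same holds for their sets of non-escaping Julia points \cite{lip}. Some escaping sets are connected \cite{rem10} and others are not, but the finer distinctions known to us concern conjugacies. Douady and Goldberg \cite{dg} proved that no two of the maps $f_a$ with $a\in(-1,\infty)$ are topologically conjugate on $\C$, and obstructions to conjugacy on escaping sets were found in \cite{rem06}.

Our main result needs no dynamical assumption, and no assumption that the homeomorphism extends to the plane.

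\begin{ut}\label{t1}
Let $a,b\in(-1,\infty)$, and let $h:I(f_a)\to I(f_b)$ be a homeomorphism. Then $a=b$, and $h$ is the restriction of one of the maps
$$z\mapsto z+2\pi ik\qquad\text{or}\qquad z\mapsto\overline z+2\pi ik\qquad(k\in\mathbb Z).$$
\end{ut}

For example, the homeomorphism group of the escaping set of $e^z$ is the infinite dihedral group. Theorem \ref{t1} also yields continuum many topological types of exponential escaping sets, and it completes their classification for real parameters.

\begin{uc}\label{c2}
Let $a,b\in\R$. Then $I(f_a)$ and $I(f_b)$ are homeomorphic if and only if $a=b$ or $a,b\le-1$.
\end{uc}

Our second result concerns the invariant sets
$$\Lambda(f_a)=\{z:0\le\Im f_a^n(z)\le\pi\text{ for all }n\ge0\},\qquad a>-1.$$
Devaney \cite{dev93} showed in 1993 that $\Lambda(f_a)$ has a natural compactification $\widehat\Lambda(f_a)$ which is an indecomposable continuum. Related continua are studied in \cite{dj,hop}. In view of the Douady--Goldberg theorem, Devaney asked whether different parameters give topologically different continua \cite{dev93,dev07}. They do not, and even the dynamics on them is the same.

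\begin{ut}\label{t3}
For all $a,b\in(-1,\infty)$, the maps $f_a\restriction\Lambda(f_a)$ and $f_b\restriction\Lambda(f_b)$ are topologically conjugate, by a conjugacy which extends to a homeomorphism $\widehat\Lambda(f_a)\to\widehat\Lambda(f_b)$.
\end{ut}

Thus the parameter cannot be detected in a single continuum. It is detected by the way in which the preimages of that continuum fit together. We do not treat non-real parameters, and we do not know whether the spaces $\C\setminus I(f_a)$, $a>-1$, are homeomorphic to each other.

\subsection*{Ideas of the proofs}
The iterated preimages of $\R$ are disjoint curves in $I(f_a)$. We regard them as the edges of a graph whose vertices are the preimages of $\Lambda(f_a)$. These curves and their accumulation on one another come from \cite{dev93}, and chaining their preimages together is the method by which \cite{rem10} proves connectedness. We show that the topology of $I(f_a)$ determines the graph, together with a numbering of the edges at each vertex. This forces a homeomorphism to preserve the name of every curve, up to a symmetry. The parameter is then recovered by comparing these names with the growth of the singular orbit, an idea that goes back to \cite{dg}; compare \cite{rem06}.

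For Theorem \ref{t3} we show that the returns of an orbit to the upper right part of the strip follow a contracting map of real intervals. A suitably chosen conjugacy on $\R$ matches these interval maps exactly, and as a result it extends over $\Lambda(f_a)$.

\section{Preliminaries}

\subsection{Normalization}
Fix $a>-1$. The real translation $z\mapsto z-a$ conjugates $f_a$ to
$$E(z)=E_a(z)=e^{z+a}.$$
It commutes with the group $G$ of isometries listed in Theorem \ref{t1}, so we work with $E$ from now on. We write $I$ and $\Lambda$ for the corresponding sets, and display the parameter only when two parameters are present.

For real $x$ we have $E(x)\ge x+1+a$, so $\R\subset I$. Put $c_k=E^k(0)$ for $k\ge0$, and $c_{-1}=-\infty$. The Julia set of $E$ is $\C$ (see \cite{mis} for $a=0$ and \cite{br} in general). By Montel's theorem, $\Lambda$ has empty interior and
$$W=\bigcup_{n\ge0}E^{-n}(\R)\subset I$$
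is dense in $\C$.

Let $\HH$ be the open upper half-plane and $S=\{0\le\Im z\le\pi\}$. The map $E:S\to\overline\HH\setminus\{0\}$ is a homeomorphism, with inverse
$$g(z)=\log z-a.$$
We extend $g$ to the lower half-plane by the principal logarithm. Then $g^k$ is univalent on $\C\setminus(-\infty,c_{k-1}]$.

There is $y\in(0,\pi)$ with $\log(y/\sin y)-y\cot y=a$, and $p=y\cot y+iy$ is a fixed point of $g$. By the Schwarz lemma, $g^n\to p$ uniformly on compact subsets of $\HH$.

\subsection{Estimates along the real axis}

\begin{up}\label{p1}
Fix $t_0\in\R$ and $C>0$. As $k\to\infty$, the following hold uniformly for real $t\ge t_0$ and complex $w$ with $|w-E^k(t)|\le C$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\log(E^k)'(t)=(1+o(1))E^{k-1}(t)$. In particular $(E^k)'(t)\to\infty$.
\item $\Re w>c_{k-1}$ for large $k$, and
$$(g^k)'(w)=\frac{1+o(1)}{(E^k)'(t)},\qquad g^k(w)=t+(1+o(1))\frac{w-E^k(t)}{(E^k)'(t)}.$$
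In particular $g^k(w)-t\to0$.
\end{enumerate}
\end{up}

\begin{proof}
We have $\log(E^k)'(t)=\sum_{j<k}(E^j(t)+a)$. Since $E^j(t)\ge t_0+j(1+a)$, we have $k=O(E^{k-2}(t))$. So the terms with $j\le k-2$ contribute $O(E^{k-2}(t)^2)=o(E^{k-1}(t))$. This proves (a).

By convexity, $E^k(t)-c_{k-1}\ge E(t_0)\,(E^{k-1})'(0)\to\infty$. Thus $g^k$ is univalent on a disc about $E^k(t)$ whose radius tends to infinity, and (b) follows from Koebe's distortion theorem.
\end{proof}

\subsection{The set $\Lambda$}
Define
$$L_0=\R,\qquad L_j=g^j((-\infty,0))\quad(j\ge1),\qquad\Gamma=\bigcup_{j\ge0}L_j.$$
Then $L_1=\R+\pi i$ and $\Gamma=\Lambda\cap W$. The set $\Lambda\setminus\Gamma$ consists of the points whose orbits stay in the interior of $S$. Every other point of $\HH$ belongs to exactly one of the sets
$$B_n=g^n(\{\Im z\ge\pi\})\subset\HH,\qquad n\ge0.$$
Each $B_n$ is closed in $\C$ and has boundary $L_{n+1}$. The next facts are due to Devaney \cite{dev93}.

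\begin{up}\label{p2}
$\Gamma$ is dense in $\Lambda$, and $\Lambda\cap I=\Gamma$.
\end{up}

\begin{proof}
Let $z\in\Lambda\setminus\Gamma$. A small disc about $z$ is not contained in $\Lambda$, so it meets some $B_n$. Since $z\notin B_n$, it meets $L_{n+1}$. This proves density.

Write $E^n(z)=x_n+iy_n$, where $0<y_n<\pi$. If $z\in I$, then $x_n\to+\infty$. Hence for all large $n$ we have $y_n<\pi/2$ and $y_{n+1}=E(x_n)\sin y_n\ge2y_n$, which is impossible.
\end{proof}

\subsection{Devaney's continuum}\label{s24}
Compactify $S$ by its two ends $\pm\infty$, and put $\overline\Lambda=\Lambda\cup\{\pm\infty\}$. Identify each $z\in\Lambda$ with its orbit $(z,E(z),E^2(z),\ldots)$. Then $\widehat\Lambda$ is the closure of $\Lambda$ in the product $\overline\Lambda^{\,\omega}$. The added points are
$$(\underbrace{+\infty,\ldots,+\infty}_{n},-\infty,c_0,c_1,\ldots)\quad(n\ge0)\qquad\text{and}\qquad(+\infty,+\infty,\ldots).$$
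The former supply the missing backward orbit of $0$ and join an end of $L_n$ to an end of $L_{n+1}$, as in \cite{dev93}. The latter is the right end of $\R$.

\section{A graph of lines}

\subsection{Itineraries}
Fold $E$ into the upper half-plane by setting
$$F(z)=\Re E(z)+i\,|\Im E(z)|.$$
Then $F^n(z)$ is $E^n(z)$ or its conjugate, so $I$ and $W$ are completely invariant under $F$. For $j\in\mathbb Z$ let $S_j=S+\pi ij$, and let $\tau_j$ be the element of $G$ that maps $S$ onto $S_j$. Since $F\circ\tau_j=F$, the map $F:S_j\to\overline\HH\setminus\{0\}$ is a homeomorphism with inverse $g_j=\tau_j\circ g$.

An \textit{itinerary} of $z$ is an integer sequence $u=u_0u_1\ldots$, with $u_n\ge0$ for $n\ge1$, such that $F^n(z)\in S_{u_n}$ for all $n$. Let $K_u$ be the closed set of points with itinerary $u$. Points outside $W$ have exactly one itinerary.

Let $V$ be the set of such sequences which are eventually $0$. For $v\in V$ let $n(v)$ be the least $n\ge0$ such that $v_m=0$ for all $m>n$. Let $e_n$ be the sequence with $1$ in position $n$ and $0$ elsewhere.

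\subsection{Lines}
Let $z\in W$, and let $n$ be the first time at which $F^n(z)$ lies on a horizontal line $\R+\pi ik$ with $k\in\mathbb Z$. If $n\ge1$, then $k\ge1$. The point $z$ has exactly two itineraries, of the form $v=v_0\ldots v_{n-1}k00\ldots$ and $v-e_n$. The set of all points with these two itineraries is
$$K_v\cap K_{v-e_n}=g_{v_0}\circ\cdots\circ g_{v_{n-1}}(\R+\pi ik).$$
We call such a set a \textit{line}. The lines are closed copies of $\R$, and they form a countable partition of $W$.

Regard each line as an edge joining its two itineraries. This gives a graph with vertex set $V$ and one edge $\{v,v-e_{n(v)}\}$ for each $v\in V$. The graph does not depend on $a$.

\begin{obs}\label{o1}
The graph is connected, and has no multiple edges or triangles.
\end{obs}

\begin{proof}
Repeated use of $v\mapsto v-e_{n(v)}$ leads to a vertex $k00\ldots$, and these vertices lie on one path. This operation lowers the sum of the entries by $1$. So different $v$ give different pairs of vertices, and the graph is bipartite.
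\end{proof}

For $v\in V$ and $n=n(v)$, define an embedding of $S$ by
$$\varphi_v=g_{v_0}\circ\cdots\circ g_{v_{n-1}}\circ\tau_{v_n}.$$
Then $K_v=\varphi_v(\Lambda)$, and $F^{n+q}\circ\varphi_v=E^q$ on $\Lambda$ for $q\ge1$. By Proposition \ref{p2},
\begin{equation}\label{e1}
K_v\cap I=\varphi_v(\Gamma)\subset W.
\end{equation}
So the edges at $v$ are the lines $L_j(v)=\varphi_v(L_j)$, $j\ge0$. Let $\nu_j(v)$ be the other vertex of $L_j(v)$. From the definitions,
\begin{equation}\label{e2}
\begin{gathered}
\nu_0(v)=v-(-1)^{v_n}e_n,\qquad\nu_1(v)=v+(-1)^{v_n}e_n,\\
\nu_j(v)=v+e_{n+j-1}\quad(j\ge2).
\end{gathered}
\end{equation}

\begin{obs}\label{o2}
We have $n(v)\ge1$ if and only if some (possibly empty) composition of the maps $\nu_0,\nu_1$ takes $v$ into $\bigcup_{j\ge2}\nu_j(V)$.
\end{obs}

\begin{proof}
The set $\{v:n(v)=0\}$ is invariant under $\nu_0$ and $\nu_1$, and misses $\nu_j(V)$ for $j\ge2$. If $n=n(v)\ge1$, use $\nu_0$ and $\nu_1$ to lower the entry $v_n$ to $1$. The result is $v'+e_n$ with $n(v')<n$. This equals $\nu_j(v')$ for $j=n-n(v')+1\ge2$.
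\end{proof}

\subsection{Continua of escaping points}
Sierpi\'nski's theorem \cite[Theorem 6.1.27]{eng} states that if a continuum is covered by countably many pairwise disjoint closed sets, then it lies in one of them. For arcs, the following is also a consequence of the description of path components in \cite{frs}.

\begin{up}\label{p3}
Let $C\subset I$ be a continuum.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $C\subset\overline\HH$, then $C\subset\R$ or $C\subset B_n$ for some $n$.
\item Either $C$ lies in a line or $C\cap W=\varnothing$. In both cases $C\subset K_u$ for some $u$.
\end{enumerate}
In particular, the lines are the path components of $W$.
\end{up}

\begin{proof}
By Proposition \ref{p2}, the disjoint closed sets $\R,B_0,B_1,\ldots$ cover $I\cap\overline\HH$. This gives (a). If $C$ meets $W$, then $F^n(C)$ meets $\R$ for some $n\ge1$, so $F^n(C)\subset\R$ by (a). Thus $C\subset W$, and Sierpi\'nski's theorem puts $C$ in one line. If $C$ misses $W$, then each $F^n(C)$ lies in the interior of one strip $S_j$.
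\end{proof}

\section{Recovering the graph from the topology}

In this section $X$ is any set with $W\subset X\subset I$. A \textit{link} between $z,w\in X$ is a sequence of continua $C_i\subset X$ containing points $z_i\to z$ and $w_i\to w$. It \textit{accumulates} at $y$ if every neighborhood of $y$ meets infinitely many $C_i$. These notions depend only on the topology of $X$.

\begin{obs}\label{o3}
Let $(C_i)$ be a link between $z$ and $w$, with $C_i\subset K_{u^i}$. Every subsequence of $(u^i)$ has a further subsequence which converges coordinatewise to a common itinerary of $z$ and $w$.
\end{obs}

\begin{proof}
For each $n$ the sequence $(u^i_n)_i$ is bounded, because $F^n(z_i)\to F^n(z)$. Take a diagonal subsequence and use the fact that the strips are closed.
\end{proof}

\begin{up}\label{p4}
Let $v\in V$, $j\le l$, $z\in L_j(v)$ and $w\in L_l(v)$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
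\item There is a link between $z$ and $w$ which accumulates at no point of any $L_m(v)$ with $m\notin[j,l]$.
\item If $j<m<l$, then every link between $z$ and $w$ accumulates at every point of $L_m(v)$.
\end{enumerate}
\end{up}

\begin{proof}
Fix $q>l$, and put $P=F^{n(v)+q}$ and $\psi=\varphi_v\circ g^q$. Consider the set of points having an itinerary whose first $n(v)+q$ entries agree with those of $v$. On this set $P$ is an embedding, with inverse $\psi$, and its image contains $\HH$. We have
$$P(L_0(v))=(c_{q-1},\infty),\qquad P(L_m(v))=(c_{q-m-1},c_{q-m})\quad(1\le m\le q).$$
These intervals are disjoint and move to the left as $m$ increases. For $m>q$, the set $P(L_m(v))=L_{m-q}$ misses $\R$. Let $J$ be the closed real interval with endpoints $P(w)$ and $P(z)$.

(a) Define $\beta_i:J\to L_{i+1}\subset\HH$ by $\beta_i(t)=g^i(E^i(t)+\pi i)$. By Proposition \ref{p1}, $\beta_i(t)\to t$ uniformly on $J$. So the sets $\psi(\beta_i(J))\subset W$ form a link between $z$ and $w$. If it accumulates at $y$, then $P(y)\in J$. This excludes $y\in L_m(v)$ for $m\notin[j,l]$.

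(b) Let $(C_i)$ be a link between $z$ and $w$, and let $y\in L_m(v)$. Then $t=P(y)$ is an interior point of $J$. We first show that the continua $P(C_i)\subset I\cap\overline\HH$ accumulate at $t$.

Suppose instead that a disc $U$ about $t$ misses $P(C_i)$ for all large $i$. Since $\beta_r(t)\to t$, the disc meets some $B_r$. Follow a segment in $U$ from $t$ to its first point in $B_r$, and continue to $\infty$ along the image under $g^r$ of an upward vertical ray. The resulting curve lies in $U\cup B_r$ and separates $P(w)$ from $P(z)$ in $\overline\HH$. So $P(C_i)$ meets $B_r$ for all large $i$. Proposition \ref{p3}(a) gives $P(C_i)\subset B_r$. As $B_r$ is closed, it contains the real point $P(z)$, a contradiction.

Hence, along a subsequence, there are $y_i\in C_i$ with $P(y_i)\to t$. The only common itinerary of $z$ and $w$ is $v$, so the itineraries of the $C_i$ converge to $v$ by Observation \ref{o3}. Thus $y_i=\psi(P(y_i))$ for large $i$, and $y_i\to\psi(t)=y$.
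\end{proof}

\begin{ut}\label{t4}
Let $W_a\subset X\subset I_a$ and $W_b\subset Y\subset I_b$, and let $h:X\to Y$ be a homeomorphism. There is $\tau\in G$ such that $\tau\circ h$ maps $L^a_j(v)$ onto $L^b_j(v)$ for all $v\in V$ and $j\ge0$.
\end{ut}

\begin{proof}
Consider the equivalence relation on $X$ generated by the existence of a link. By Observations \ref{o1} and \ref{o3}, Proposition \ref{p4}(a) and \eqref{e1}, the set $W_a$ is one class. Every other class lies in a single $K_u$, hence in a strip. So $W_a$ is the only dense class. The same holds in $Y$, and therefore $h(W_a)=W_b$. By Proposition \ref{p3}, $h$ maps lines onto lines.

Two lines contain linked points exactly when they share a vertex. By Observation \ref{o1}, the maximal families of pairwise linked lines are therefore the families $\{L_j(v):j\ge0\}$. So there is a permutation $v\mapsto v^*$ of $V$ such that $h$ takes the lines at $v$ to the lines at $v^*$.

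By Proposition \ref{p4}, for distinct $j,m,l$, the number $m$ lies between $j$ and $l$ if and only if every link between a point of $L_j(v)$ and a point of $L_l(v)$ accumulates somewhere on $L_m(v)$. A permutation of $\{0,1,2,\ldots\}$ which preserves betweenness is the identity. Hence
$$h(L_j^a(v))=L_j^b(v^*)\qquad\text{and}\qquad\nu_j(v)^*=\nu_j(v^*)$$
for all $v$ and $j$.

Let $o=000\ldots$. By Observation \ref{o2}, $o^*=k00\ldots$ for some $k\in\mathbb Z$. Replace $h$ by $\tau_k^{-1}\circ h$, and $Y$ by $\tau_k^{-1}(Y)$, which still lies between $W_b$ and $I_b$. Now $o^*=o$. The set of vertices with $v^*=v$ is invariant under every $\nu_j$. Since the graph is connected, this set is $V$.
\end{proof}

\section{Proof of Theorem 1}

For integers $n,k\ge1$ consider the line
$$M_{n,k}=g^n(\R+\pi ik),$$
which is the edge joining $ke_n$ and $(k-1)e_n$.

\begin{up}\label{p5}
Let $x\in\R$, and let $(k_n)$ be a sequence of positive integers.
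\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\pi k_n\ge E^n(x)$, then $M_{n,k_n}\subset\{\Re z\ge x\}$.
\item If $\pi k_n\le E^n(x)+\pi$ for all large $n$, then there are $z_n\in M_{n,k_n}$ with $z_n\to x$.
\end{enumerate}
\end{up}

\begin{proof}
Part (a) follows from $|E^n(z)|\le E^n(\Re z)$. For (b), put $w_n=E^n(x)+\pi ik_n$. Then $g(w_n)-E^{n-1}(x)$ is bounded, so $g^n(w_n)\to x$ by Proposition \ref{p1}.
\end{proof}

Theorem \ref{t1} is the case $X=I_a$, $Y=I_b$ of the following.

\begin{ut}\label{t5}
Let $a,b>-1$, $W_a\subset X\subset I_a$ and $W_b\subset Y\subset I_b$. If $h:X\to Y$ is a homeomorphism, then $a=b$ and $h$ is the restriction of an element of $G$.
\end{ut}

\begin{proof}
By Theorem \ref{t4} we may assume that $h$ maps each line onto the line with the same itineraries. We will show that $a=b$ and that $h$ is the identity.

Suppose that $a<b$, and put $k_n=\lceil E_b^{n-1}(0)/\pi\rceil$ for $n\ge2$. Every real $t$ satisfies $E_b^n(t)>E_b^{n-1}(0)$. By Proposition \ref{p5}(b), every real number is a limit of points of $M^b_{n,k_n}$. Applying $h^{-1}$, we see that every real number is a limit of points of $M^a_{n,k_n}$. On the other hand, $x=g_a(b-a)$ satisfies $E_a^2(x)=E_b(0)$, and so
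$$E_a^n(x)\le E_b^{n-1}(0)\le\pi k_n.$$
By Proposition \ref{p5}(a), all of the lines $M^a_{n,k_n}$ lie in $\{\Re z\ge x\}$. This is a contradiction. By symmetry, $a=b$.

Now let $z\in W$ have itinerary $u$, and choose $q\ge1$ with $x=F^q(z)\in\R$. Then $F^q$ maps the line through $z$ injectively into $\R$. Put
$$\varphi=g_{u_0}\circ\cdots\circ g_{u_{q-1}}\qquad\text{and}\qquad k_n=\lceil E^n(x)/\pi\rceil.$$
By Proposition \ref{p5}(b), $z$ is a limit of points on the lines $\varphi(M_{n,k_n})$. As $h$ preserves these lines, so is $h(z)$. Proposition \ref{p5}(a) gives $F^q(h(z))\ge F^q(z)$. The same argument for $h^{-1}$ at $h(z)$ gives the opposite inequality. Since $z$ and $h(z)$ lie on the same line, $h(z)=z$. Finally, $W$ is dense in $X$, so $h$ is the identity.
\end{proof}

\begin{ur}
The maximum modulus of $E$ on $|z|=r$ is $E(r)$, so all points of $W$ are fast escaping. Hence Theorem \ref{t1} also holds for the fast escaping sets.
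\end{ur}

\begin{proof}[Proof of Corollary \ref{c2}]
Parameters $a\le-1$ are attracting or parabolic, and their escaping sets are homeomorphic by \cite[Theorem 1.2]{rem06}; for the parabolic case see also \cite[Example 11.1]{ars}. For these parameters $f_a$ maps both $\R+\pi i$ and $(-\infty,0]$ into $(-\infty,0]$, where orbits are bounded. So the non-empty $2\pi i$-periodic set $I(f_a)$ misses $\R+\pi i$ and is disconnected. For $a>-1$ it is connected \cite{rem10}. The remaining case is Theorem \ref{t1}.
\end{proof}

\section{A real model for returns}

\subsection{The return maps}
Let $N$ be a large integer, and define
$$T=c_N,\qquad\delta=E(-T),\qquad J_k=E^k([-\delta,\delta]).$$
Note that $\delta\to0$ as $N\to\infty$. We assume that $\delta<\min\{1,E(-1)\}$, so that $J_0,J_1,\ldots$ are disjoint intervals in increasing order.

For real $x\ne0$ put $\ell(x)=g(|x|)$. If $0<|x|\le\delta$, then $\ell(x)\le-T$ and $\ell^2(x)\ge c_{N-1}$. We set $\ell(0)=-\infty$ and $\ell^2(0)=+\infty$. For $k>N$ define
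$$\Psi_k:J_k\to[c_{N-1},c_{k-2}],\qquad\Psi_k(s)=\min\{\ell^2(g^k(s)),\,c_{k-2}\}.$$
The cutoff at $c_{k-2}$ reflects the fact that the backward orbit of $c_k+\pi i$ narrowly misses $0$.

\begin{up}\label{p6}
If $N$ is large enough, then the following hold for all $k>N$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The distance between $J_k$ and $J_{k+1}$ is greater than $3$.
\item $|\Psi_k(s)-\Psi_k(s')|\le|s-s'|/2$ for all $s,s'\in J_k$.
\item If $s\in J_k$ and $|w-s-\pi i|\le1$, then $|g^{k+2}(w)-\Psi_k(s)-\pi i|\le1$.
\end{enumerate}
\end{up}

\begin{proof}
All asymptotic statements refer to $N\to\infty$ and are uniform in $k$, $s$ and $w$. The distance in (a) is at least $(E(-\delta)-\delta)(E^k)'(0)$, which tends to infinity.

For $s\in J_k$ put
$$t=g^k(s),\qquad\varepsilon=(g^k)'(s),\qquad\varepsilon_0=(g^k)'(c_k),\qquad\mu=\max\{|t|,\varepsilon_0\}.$$
If $|s-c_k|\le2$, then $\varepsilon=(1+o(1))\varepsilon_0$ by Proposition \ref{p1}(b). If $|s-c_k|>2$, apply that proposition at each end of the interval between $s$ and $c_k$. As $g^k$ is increasing there, we get $|t|=|g^k(s)-g^k(c_k)|\ge\max\{\varepsilon,\varepsilon_0\}$. In both cases
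\begin{equation}\label{e3}
\mu/2\le\max\{|t|,\varepsilon\}\le2\mu.
\end{equation}

The function $\Psi_k$ is continuous, and it is constant where $|t|\le E(-c_{k-1})=e^{2a}/c_k$. Since $\varepsilon_0=1/(c_k(E^{k-1})'(0))=o(1/c_k)$, we have $\mu=|t|$ everywhere else. There \eqref{e3} gives
$$|\Psi_k'(s)|=\frac{\varepsilon}{|t|\,|\ell(t)|}\le\frac2T.$$
This proves (b).

For (c), let $\zeta=g^k(w)$. Proposition \ref{p1}(b) gives $\Im\zeta\ge2\varepsilon$ and $|\zeta-t|\le5\varepsilon$. Together with \eqref{e3}, this shows that $\mu/8\le|\zeta|\le12\mu$. Hence $g(\zeta)=g(\mu)+O(1)$. By Proposition \ref{p1}(a), $g(\varepsilon_0)=-(1+o(1))c_{k-1}$. Therefore
$$g(\zeta)=-(1+o(1))A,\qquad\text{where }A=\min\{-\ell(t),c_{k-1}\}\ge T.$$
Since $g(\zeta)\in\HH$, it follows that $g^2(\zeta)=g(A)+\pi i+o(1)$. Finally, $g(A)=\Psi_k(s)$.
\end{proof}

\subsection{A conjugacy on the real line}
Now let $a,b>-1$, and use the same $N$ for both. There are many conjugacies between $E_a$ and $E_b$ on $\R$. We need one which is odd near $0$ and near $\infty$.

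\begin{up}\label{p7}
If $N$ is large enough, then there is an increasing homeomorphism $\theta:\R\to\R$ such that $\theta\circ E_a=E_b\circ\theta$ and
$$\theta(-x)=-\theta(x)\qquad\text{for }x\in[0,\delta_a]\cup[T_a,\infty).$$
\end{up}

\begin{proof}
Let $\kappa(x)=E(-x)$, which maps $[T,\infty)$ homeomorphically onto $(0,\delta]$. By Proposition \ref{p1}(a) we can take $N$ so large that, for both parameters,
\begin{equation}\label{e4}
|(\kappa\circ E^k)'(t)|=e^{a-E^k(t)}(E^k)'(t)\le\tfrac12\qquad(k\ge N,\ |t|\le1).
\end{equation}

Let $\eta:[0,\delta_a]\to[0,\delta_b]$ be an increasing homeomorphism. Extend it to an odd map on $[-\delta_a,\delta_a]$, then by the increasing affine map of $[\delta_a,E_a(-\delta_a)]$ onto $[\delta_b,E_b(-\delta_b)]$, and then by the conjugacy relation. We obtain a homeomorphism
$$\theta_\eta:[-\delta_a,\infty)\to[-\delta_b,\infty)\qquad\text{with}\qquad\theta_\eta\circ E_a=E_b\circ\theta_\eta.$$
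It fixes $0$, so it takes $T_a$ to $T_b$. Thus
$$\Phi(\eta)=\kappa_b\circ\theta_\eta\circ\kappa_a^{-1},\qquad\Phi(\eta)(0)=0,$$
is again an increasing homeomorphism $[0,\delta_a]\to[0,\delta_b]$.

For $x\ge T_a$, the value $\theta_\eta(x)$ depends on $\eta$ only if $x\in J^a_k$ for some $k\ge N$. So \eqref{e4} shows that $\Phi$ contracts the uniform distance by a factor of at least $2$. Hence the maps $\Phi^n(\eta)$ converge uniformly. Their inverses arise from $\eta^{-1}$ by the same construction with $a$ and $b$ exchanged, so they also converge uniformly. The limit is therefore a homeomorphism $\eta_*$ with $\Phi(\eta_*)=\eta_*$.

Let $\theta=\theta_{\eta_*}$, extended to $(-\infty,-\delta_a)$ by $\theta=g_b\circ\theta_{\eta_*}\circ E_a$. This is an increasing homeomorphism of $\R$ which conjugates $E_a$ to $E_b$ and is odd on $[-\delta_a,\delta_a]$. For $x\ge T_a$ we have
$$\theta(-x)=g_b(\eta_*(\kappa_a(x)))=g_b(\kappa_b(\theta(x)))=-\theta(x),$$
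as required.
\end{proof}

Here and below, $g_a$ and $g_b$ denote the map $g$ for the two parameters. Fix $N$ so that Propositions \ref{p6} and \ref{p7} hold and so that, for both parameters,
\begin{equation}\label{e5}
c_{N-1}>|p|+2\qquad\text{and}\qquad|g(x+\pi i)-\ell(x)-\pi i|\le1\ \text{ for }x\le-T.
\end{equation}
The map $\theta$ takes $c_k$, $\pm T$, $\pm\delta$ and $J_k$ for the parameter $a$ to the same objects for $b$. It satisfies $\theta(\ell_a(x))=\ell_b(\theta(x))$ when $0<|x|\le\delta_a$ or $|x|\ge T_a$. Consequently
\begin{equation}\label{e6}
\theta\circ\Psi^a_k=\Psi^b_k\circ\theta\qquad\text{on }J^a_k,\quad k>N.
\end{equation}
Define a bijection $h:\Gamma_a\to\Gamma_b$ by
$$h=\theta\ \text{ on }\R,\qquad h(g_a^n(x))=g_b^n(\theta(x))\quad(x<0,\ n\ge1).$$
Then $h\circ E_a=E_b\circ h$. The inverse of $h$ is obtained in the same way from $\theta^{-1}$, so everything we prove about $h$ applies also to $h^{-1}$.

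\subsection{Marks}
Let $z=g^n(x)\in\Gamma\setminus\R$, where $x<0$ and $n\ge1$. For every integer $m\le n$ put $z_m=g^{n-m}(x)\in S$. Thus $z_m=E^m(z)$ when $0\le m\le n$.

We attach to $z$ a list of pairs $(m,s)$ called \textit{marks}, with decreasing \textit{times} $m$ and with \textit{values} $s\ge c_{N-1}$.
\begin{itemize}
\item If $x\le-T$, the first mark is $(n-1,\ell(x))$.
\item If $-\delta\le x<0$, the first mark is $(n-2,\ell^2(x))$.
\item If $-T<x<-\delta$, there are no marks.
\item If $(m,s)$ is a mark and $s\in J_k$ for some $k>N$, then the next mark is $(m-k-2,\Psi_k(s))$. Otherwise $(m,s)$ is the last mark.
\end{itemize}

\begin{up}\label{p8}\
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The marks of $h(z)$ are the pairs $(m,\theta(s))$, where $(m,s)$ is a mark of $z$.
\item If $(m,s)$ is a mark of $z$, then $|z_m-s-\pi i|\le1$.
\item If $R$ is large enough, independently of $z$, then $z$ has a mark at every time $m$ for which $z_m$ belongs to
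$$\Omega=\{w:\Re w>R\text{ and }\Im w>\pi/2\}.$$
\end{enumerate}
\end{up}

\begin{proof}
Part (a) follows from \eqref{e6} and the properties of $\theta$ preceding it. Part (b) follows from \eqref{e5} and Proposition \ref{p6}(c) by induction.

For (c) we use two facts. First, if $Q\subset\HH$ is compact, then $\bigcup_{j\ge0}g^j(Q)$ is bounded, so it misses $\Omega$ when $R$ is large. Second,
\begin{equation}\label{e7}
z_m\in\Omega\quad\Longrightarrow\quad\Re z_{m+1}<\pi-E(R),
\end{equation}
because $z_{m+1}\in S$ then has negative real part and modulus greater than $E(R)$.

If there are no marks, then $z_{n-1}$ lies in a fixed compact subset of $\HH$, and the first fact applies. If $-\delta\le x<0$, then $\Re z_{n-1}<0$, so $z_{n-1}\notin\Omega$. It remains to take a mark $(m,s)$ and to exclude the times which are less than $m$ and greater than the time of the next mark, if there is one. For $s$ below any fixed bound, this follows from (b) and the first fact. So we may assume that $s$ is large.

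Write $s=E^k(t)$ with $-T<t\le\delta$. Then $k$ is large. By Proposition \ref{p1} we may assume that $k>N$, that $s-1>c_{k-1}$, and that both $z_{m-k}$ and $g^k(s-1)$ are within $\delta/2$ of $t$. Since $\Re g(w)\ge g(\Re w)$ when $\Re w>0$, we have
$$\Re z_{m-j}\ge g^j(s-1)\ge g^k(s-1)\ge-T-1\qquad(0\le j\le k).$$
By \eqref{e7}, none of $z_{m-1},\ldots,z_{m-k-1}$ lies in $\Omega$ when $R$ is large. If $|t|\le\delta$, then the next mark has time $m-k-2$ and we are done. If $t<-\delta$, then $z_{m-k}\in S$ has real part in $[-T-1,-\delta/2]$. So $z_{m-k-1}$ lies in a fixed compact subset of $\HH$, and the first fact excludes all smaller times.
\end{proof}

\section{Proof of Theorem 3}

Fix $R\ge7$ as in Proposition \ref{p8}(c), so large that $E(x)>x+\pi+1$ for $x\ge R$. Then
\begin{equation}\label{e8}
w\in\Lambda\setminus\Omega\ \text{ and }\ \Re w>R\quad\Longrightarrow\quad\Re E(w)\ge|E(w)|-\pi>\Re w+1.
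\end{equation}
Unmarked symbols refer to the parameter $a$. Let $(z^i)$ be a sequence in $\Gamma_a$ which converges to a point $z\in\overline\Lambda_a$. We will show that $h(z^i)$ converges in $\overline\Lambda_b$.

\begin{ucl}\label{cl1}
If $z\in\Gamma_a$, then $h(z^i)\to h(z)$. If $z=-\infty$, then $h(z^i)\to-\infty$.
\end{ucl}

\begin{proof}[Proof of Claim 1]
Let $z\in\Gamma_a$. Since $E_b$ is an embedding on $\Lambda_b$, we may apply an iterate and assume that $z$ is real and greater than $R$. As $\theta$ is continuous, we may also assume that $z^i\notin\R$ and $\Re z^i>R$ for all $i$.

Let $m_i\ge0$ be the first time at which the orbit of $z^i$ has imaginary part greater than $\pi/2$. Then $m_i\to\infty$. By \eqref{e8}, the real parts exceed $R$ up to and including this time. So $z^i$ has a mark $(m_i,s_i)$, and $|E^{m_i}(z^i)-s_i|<5$. Since $|g'|\le1/2$ on $\{\Re w\ge2\}$, pulling back along the orbit shows that $t_i=g^{m_i}(s_i)$ is real and
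\begin{equation}\label{e9}
|t_i-z^i|\le5\cdot2^{-m_i}.
\end{equation}
By Proposition \ref{p8}(a) and (b), the point $E_b^{m_i}(h(z^i))$ is within $5$ of $\theta(s_i)=E_b^{m_i}(\theta(t_i))$. The numbers $\theta(t_i)$ are bounded below, so Proposition \ref{p1} gives
\begin{equation}\label{e10}
h(z^i)-\theta(t_i)\to0.
\end{equation}
Hence $h(z^i)\to\theta(z)=h(z)$.

If $z=-\infty$, then $E_a(z^i)\to0$. By what we have just proved, $E_b(h(z^i))\to0$, and so $h(z^i)\to-\infty$.
\end{proof}

\begin{ucl}\label{cl2}
If $z\in\Lambda_a\setminus\Gamma_a$ and $z\ne p_a$, then $h(z^i)$ converges to a point of $\Lambda_b\setminus\{p_b\}$.
\end{ucl}

\begin{proof}[Proof of Claim 2]
Let $Z=\{m\ge0:E^m(z)\in\Omega\}$. Suppose that $Z$ is finite. Since $z$ does not escape, \eqref{e8} shows that the real parts of its orbit are bounded above, so the orbit is bounded. A bounded orbit cannot accumulate on $\R\subset I$. So it lies in a compact set $Q\subset\HH$, and $z\in g^n(Q)$ for all $n$. This forces $z=p_a$. Therefore $Z$ is infinite.

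Let $m\in Z$. As $\Omega$ is open, $z^i$ has a mark $(m,s^i_m)$ for all large $i$. We show that $(s^i_m)_i$ is a Cauchy sequence. Given $q\ge1$, let $m'$ be the $q$-th element of $Z$ after $m$. For large $i$ and $j$, the orbits of $z^i$ and $z^j$ are within $1$ of each other up to time $m'$, and both points have marks at all times in $Z\cap[m,m']$.

Suppose that both have a mark at some time in $(m,m']$. The two values differ by at most $3$, by Proposition \ref{p8}(b). Neither mark is last, so by Proposition \ref{p6}(a) the two values lie in the same $J_k$ with $k>N$. The next marks therefore occur at the same time, and by Proposition \ref{p6}(b) the difference of the values is at least halved. At least $q$ such steps lead from $m'$ to $m$. Hence $|s^i_m-s^j_m|\le3\cdot2^{-q}$.

So $s^i_m$ converges to some $s_m$. By Proposition \ref{p8} and the continuity of $\theta$, for large $i$ we have
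$$E_b^m(h(z^i))\in D_m=\{w:|w-\theta(s_m)-\pi i|\le2\}\subset\HH.$$
In particular $h(z^i)\in g_b^m(D_m)$, so the sequence $h(z^i)$ is bounded. Let $w,w'\in\Lambda_b$ be two of its limit points, with orbits $(w_n)$ and $(w'_n)$. Then $w_m,w'_m\in D_m$ for every $m\in Z$. It follows that both orbits lie in $\HH$, and that $w\ne p_b$ by \eqref{e5}.

Let $d_n$ be the hyperbolic distance in $\HH$ between $w_n$ and $w'_n$. At a point of argument $\phi$, the hyperbolic derivative of $g_b$ is $\sin\phi/\phi<1$. So $(d_n)$ is non-decreasing. It is bounded, since the discs $D_m$ all have the same hyperbolic diameter. For $m\in Z$, the points $w_{m+1}$ and $w'_{m+1}$ lie in the hyperbolically convex sector $\{1<\arg\zeta<\pi\}$, which gives $d_m\le(\sin1)\,d_{m+1}$. Since $Z$ is infinite, $d_0=0$. Thus $w=w'$.
\end{proof}

\begin{ucl}\label{cl3}
If $z=+\infty$, then $h(z^i)\to+\infty$. If $z=p_a$, then $h(z^i)\to p_b$.
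\end{ucl}

\begin{proof}[Proof of Claim 3]
By Claims \ref{cl1} and \ref{cl2} applied to $h^{-1}$, in either case the only possible limit points of $h(z^i)$ are $p_b$ and $+\infty$. By symmetry, it suffices to show that $z^i\to+\infty$ and $h(z^i)\to p_b$ cannot both hold.

Suppose that they do. Then $z^i\notin\R$ for large $i$, and we can define the marks $(m_i,s_i)$ as in Claim \ref{cl1}. If $m_i$ is constant along a subsequence, then $E_b^{m_i}(h(z^i))\to p_b$ along it. This contradicts Proposition \ref{p8}(a), (b) and \eqref{e5}. So $m_i\to\infty$, and \eqref{e9} and \eqref{e10} hold as before. They give $h(z^i)\to+\infty$, a contradiction.
\end{proof}

The set $\Gamma_a$ is dense in the compact metrizable space $\overline\Lambda_a$. By the three claims, $h$ extends to a continuous map $\overline h:\overline\Lambda_a\to\overline\Lambda_b$ which fixes $\pm\infty$. The same is true of $h^{-1}$, so $\overline h$ is a homeomorphism. By continuity, $\overline h\circ E_a=E_b\circ\overline h$ on $\Lambda_a$.

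Finally, applying $\overline h$ in each coordinate gives a homeomorphism $\overline\Lambda_a^{\,\omega}\to\overline\Lambda_b^{\,\omega}$ which takes the set of $E_a$-orbits onto the set of $E_b$-orbits. By Section \ref{s24}, it takes $\widehat\Lambda_a$ onto $\widehat\Lambda_b$. Theorem \ref{t3} is proved. \hfill$\blacksquare$

\end{document}
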